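# Optimal cycle and approach to the Carnot limit of a heat pump driven by the Dufour effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dufour heat pump of Hoshina and Okuda is optimized over its driving and its working gas. Within linear irreversible thermodynamics, we determine the supremum of the coefficient of performance (COP) at every cooling power over all periodic fields and thermal contacts, and we construct cycles that approach it. The result depends on the gas through its thermal conductivity and a figure of merit $Z$. From the linearized Boltzmann equation, we then prove that $Z$ is unbounded among classical monatomic mixtures with finite-range pair potentials. The Dufour effect alone can therefore pump heat with a COP arbitrarily close to the Carnot value.

## 1 Introduction

Diffusion in a gas mixture carries heat even when the temperature is uniform. This is the Dufour effect [1,2]. Hoshina and Okuda [3] built a heat pump on it. In their model, an electric field $E$ is suddenly applied to separate particles of charges $\pm q$ in a closed cell. The field is then suddenly removed, and the cold bath is attached while the components remix. For equal bath temperatures $T$, they derived the cooling power $P$ and the COP $\epsilon$ as

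$$P=-\frac{k_TNqEL}{6\tau},\qquad \epsilon=-\frac{2k_BTk_T}{qEL},\tag{1}$$

where $k_T$ is the thermal diffusion ratio, $N$ the particle number, $L$ the length of the cell and $\tau$ the period. They extended these formulas to a small temperature difference $\delta T$, and their simulations gave at most about 0.2% of the Carnot COP. They left open what the best performance is, and whether any conditions give a much higher COP.

We answer both questions in the linear regime. Define

$$Z=\frac{nk_BDk_T^2}{x_Ax_B\lambda},\qquad \eta(Z)=\frac{\sqrt{1+Z}-1}{\sqrt{1+Z}+1},\tag{2}$$

where $n$ is the number density, $x_A$ and $x_B$ are the mole fractions, $D$ is the diffusion coefficient and $\lambda$ is the thermal conductivity at zero diffusion current. Our first result is that, for every $P>0$ and $\delta T\ge0$,

$$\sup\epsilon=\frac{\eta(Z)\,T}{\delta T+RP}.\tag{3}$$

Here $R$ is the thermal resistance of the cell, and the supremum is over all periodic fields and thermal contacts. Our second result is an explicit family of dilute mixtures, in two or three dimensions, for which

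$$1+Z\ \ge\ c\,\frac{\sqrt{m_B/m_A}}{\ln(m_B/m_A)}\tag{4}$$

at all sufficiently large mass ratios, with a constant $c>0$. Together they show that every fraction of the Carnot COP below one can be reached.

The function $\eta$ is Ioffe's factor for steady thermoelectric conversion [4]. It also describes general two-current converters [5] and the local performance of a Peltier leg [6]. Those devices carry a steady particle current. In a closed cell the current has zero mean, and the return of the particles has to be paid for. This produces the term $RP$ in equation (3), and it is not evident beforehand that Ioffe's factor can be recovered. For the closely related ionic thermoelectric capacitors, the engine cycles analyzed in reference [7] are limited to half of the Carnot efficiency. General linear-response bounds for periodically driven engines are given in reference [8].

The idea behind equation (4) is energy filtering, due to Mahan and Sofo [9]. Its realization by scatterers that are nearly invisible in an energy window was proposed for semiconductors by Zebarjadi et al. [10]. Casati et al. [11] obtained a large thermoelectric figure of merit in a classical gas by using many internal degrees of freedom, and Linz [12] studied the Dufour coupling of Lorentz mixtures. Our pair potential is the known invisible lens [13,14] with a small hard core. What we add is a proof that it yields an unbounded Dufour coupling in a monatomic mixture, with recoil and collisions between like particles included.

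Section 2 defines the model. Section 3 derives equation (3) and compares it with equation (1). Section 4 derives equation (4), and Section 5 gives a summary. Two technical estimates are proved in the appendices.

## 2 Model

An ideal mixture of components $A$ and $B$ fills a cell $0<x<L$ of width $L_y$ (cross-sectional area in three dimensions). Their charges satisfy $x_Aq_A+x_Bq_B=0$, as in the simulations of reference [3]. The field then exerts no net force on the uniform gas and does not compress it at first order. The baths at $x=0$ and $x=L$ have temperatures $T+\delta T/2$ and $T-\delta T/2$.

As in reference [3], we assume mechanical equilibrium and linearize about the uniform state. Let $\theta(x,t)$ be the temperature deviation, $J$ the heat current and $j$ the diffusion current of $A$ relative to the mean molar velocity. We describe the composition by

$$w(x,t)=\int_0^x\delta x_A(x',t)\,dx',\qquad w(0,t)=w(L,t)=0 .$$

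With $\zeta=k_BT/(x_Ax_B)$, $\Lambda=nD/\zeta$ and $\Pi=\zeta k_T$, the linear laws and the conservation laws [1] are

$$j=-n\,\partial_tw,\qquad \frac{j}{\Lambda}=F+\mathcal Mw-\frac{\Pi}{T}\,\partial_x\theta,\tag{5}$$

$$J=-\lambda\,\partial_x\theta+\Pi j,\qquad \mathcal C\,\partial_t\theta=-\partial_xJ.\tag{6}$$

Here $F=(q_A-q_B)E(x,t)$ is the applied force difference, and

$$\mathcal M=\zeta\left(-\partial_x^2+\ell^{-2}\right),\qquad \mathcal C\theta=c_p\theta-nk_B\langle\theta\rangle ,$$

where $c_p$ is the heat capacity per volume at constant pressure and $\langle\cdot\rangle$ is the average over $x$.

The term in $\ell^{-2}$ is the mean Coulomb field of the particles. Indeed, Gauss's law gives this field as $n(q_A-q_B)w/\varepsilon_0$, so $\ell^2=\varepsilon_0\zeta/[n(q_A-q_B)^2]$ is the squared Debye length. The last term of $\mathcal C$ accounts for the uniform change of pressure in a closed cell. Reference [3] omits both terms. Our results hold with or without them, since both operators are symmetric and positive in either case.

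The thermal contacts are

$$J(0,t)=\Gamma_h(t)\left[\tfrac12\delta T-\theta(0,t)\right],\qquad J(L,t)=\Gamma_c(t)\left[\theta(L,t)+\tfrac12\delta T\right].\tag{7}$$

The value $\Gamma=0$ is an insulating wall, and $\Gamma=\infty$ is a wall at the bath temperature. A *protocol* is any choice of $F(x,t)$ and $\Gamma_h(t),\Gamma_c(t)\in[0,\infty]$ with a common period $\tau$. Jumps in time are allowed. We consider periodic solutions with finite dissipation.

The thermal resistance of the cell is $R=L/(\lambda L_y)$. The thermal conductivity at uniform composition is $\kappa=\lambda+\Lambda\Pi^2/T$, so that

$$Z=\frac{\Lambda\Pi^2}{\lambda T}=\frac{\kappa}{\lambda}-1 .\tag{8}$$

We assume $k_T\neq0$.

## 3 Theoretical analysis of the cycle

### 3.1 Expressions for the cooling power and the work

An overbar denotes the average over a period, and we write $Y=\lambda\,\partial_x\theta$. Equations (5) and (6) show that $\overline j=0$ and that $\overline J$ is independent of $x$. The cooling power is $P=-L_y\overline J$. Since $\Pi j=J+Y$, we have at every $x$

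$$\overline Y=-\overline J=P/L_y .\tag{9}$$

In particular, two permanent ideal contacts give $P=-\delta T/R$ for every field, so they cannot pump heat.

The mean power supplied by the field is $W=LL_y\overline{\langle jF\rangle}$, and the COP is $\epsilon=P/W$. We eliminate $F$ by equation (5). The term $-\langle j\mathcal Mw\rangle=\frac n2\frac{d}{dt}\langle w\mathcal Mw\rangle$ has zero time average. Using equation (8), we obtain

$$W=\frac{RL_y^2}{T}\ \overline{\left\langle \frac{(J+Y)^2}{Z}+(J+Y)Y\right\rangle}.\tag{10}$$

We need one more relation. Integration by parts gives

$$\int_0^LJ\,\partial_x\theta\,dx=\big[J\theta\big]_0^L+\frac12\frac{d}{dt}\int_0^L\theta\,\mathcal C\theta\,dx .$$

By equation (7), $[J\theta]_0^L\ge-\frac12\delta T\,[J(0,t)+J(L,t)]$. Averaging over a period, we find

$$\overline{\langle JY\rangle}\ \ge\ \frac{P\,\delta T}{RL_y^2}.\tag{11}$$

If $k_T$ were zero, we would have $J=-Y$, and equations (9) and (11) would force $P\le0$. The Dufour effect is thus the only pumping mechanism in this model.

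### 3.2 Upper bound on the COP

Put $J'=J-\overline J$, $Y'=Y-\overline Y$ and $M=\sqrt{1+Z}$. By equation (9), $J+Y=J'+Y'$ has zero time average. We may therefore replace $J$ and $Y$ by $J'$ and $Y'$ in equation (10). We then use the algebraic identity

$$\frac{(J'+Y')^2}{Z}+(J'+Y')Y'=\frac{(J'-MY')^2}{Z}+\frac{J'Y'}{\eta(Z)} .\tag{12}$$

Equations (9) and (11) give

$$\overline{\langle J'Y'\rangle}=\overline{\langle JY\rangle}+\frac{P^2}{L_y^2}\ \ge\ \frac{P(\delta T+RP)}{RL_y^2}.$$

It follows that

$$W\ \ge\ \frac{P(\delta T+RP)}{\eta(Z)\,T}+\frac{RL_y^2}{ZT}\,\overline{\langle(J'-MY')^2\rangle}.\tag{13}$$

For $P>0$, the COP therefore cannot exceed the right-hand side of equation (3). No assumption on the speed of the protocol has been made.

### 3.3 A cycle that approaches the bound

Choose a smooth profile $h(x)$ with $h(0)=h(L)=0$ and $\langle h\rangle=1$, and apply the force

$$F(x,t)=a(t)\,\mathcal Mh(x),$$

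where $a(t)$ is a continuous sawtooth. The hot contact is ideal at all times. Two processes alternate.

**(a) Pumping process.** The cold contact is ideal, and $n\Pi\dot a=I_1$ for a time $s\tau$.

**(b) Resetting process.** The cold wall is insulating, and $n\Pi\dot a=I_2$ for a time $(1-s)\tau$.

We write $s_1=s$ and $s_2=1-s$. Periodicity requires $s_1I_1+s_2I_2=0$.

In process $i$, equations (5)–(7) have an exact particular solution $w=-a(t)h+w_i(x)$, $\theta=\theta_i(x)$, with

$$\Pi j=I_ih,\qquad J=J_i,\qquad \lambda\,\partial_x\theta_i=I_ih-J_i,\qquad \theta_i(0)=\tfrac12\delta T .\tag{14}$$

The function $w_i$ solves $\mathcal Mw_i=j/\Lambda+\Pi\,\partial_x\theta_i/T$ and vanishes at the walls. The conditions at the cold wall fix the constants:

$$J_1=I_1+\frac{\delta T}{RL_y},\qquad J_2=0 .$$

Appendix A shows that the periodic solution is unique and stable. It also shows that its $P$ and $W$ differ by $O(1/\tau)$ from the values given by equation (14). We now compute these limiting values.

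Let $Y_i=I_i-J_i$, and define $\gamma$ and $Z_\gamma$ by

$$\gamma=\frac1{\langle h^2\rangle},\qquad \frac{Z_\gamma}{1+Z_\gamma}=\gamma\,\frac{Z}{1+Z}.\tag{15}$$

Equations (9) and (10) become

$$P=-sL_yJ_1,\qquad W=\frac{RL_y^2}{T}\sum_{i=1}^2s_i\left[\frac{(J_i+Y_i)^2}{Z_\gamma}+(J_i+Y_i)Y_i\right].$$

This has the form (10) with $Z_\gamma$ in place of $Z$. Moreover, $\sum_is_iJ_iY_i=P\,\delta T/(RL_y^2)$, which is equality in (11). Hence (13) holds as an equality for these two-valued currents, with $Z_\gamma$ and $M_\gamma=\sqrt{1+Z_\gamma}$.

For a prescribed $P>0$, we choose

$$s=\frac{RP}{RP+M_\gamma(\delta T+RP)},\qquad I_1=-\frac{(1+M_\gamma)(\delta T+RP)}{RL_y}.\tag{16}$$

Then $J_1=-P/(sL_y)$, as required, and

$$J_1'=-\frac{(1-s)P}{sL_y}=-M_\gamma\frac{\delta T+RP}{RL_y}=M_\gamma Y_1' .$$

Both primed currents have zero mean, so $J_2'=M_\gamma Y_2'$ as well. The square in (13) vanishes, and we obtain

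$$\lim_{\tau\to\infty}\epsilon=\frac{\eta(Z_\gamma)\,T}{\delta T+RP}.\tag{17}$$

At finite $\tau$ the cooling power is affine in $I_1$. An $O(1/\tau)$ correction to $I_1$ therefore makes it exactly $P$.

It remains to let $\gamma\to1$. For a length $\ell_0$, take $h$ proportional to

$$h_0(x)=1-\frac{\cosh[(x-L/2)/\ell_0]}{\cosh[L/(2\ell_0)]}.\tag{18}$$

Since $0\le h_0\le1$, we have

$$\gamma=\frac{\langle h_0\rangle^2}{\langle h_0^2\rangle}\ge\langle h_0\rangle\ge1-\frac{2\ell_0}{L}.$$

Letting $\ell_0\to0$ in equation (17) completes the proof of equation (3). One thermal switch and a field of fixed spatial shape are sufficient.

### 3.4 The case of a uniform field

Without the Coulomb field, a uniform force corresponds to $h=6x(L-x)/L^2$. Then

$$\gamma=\frac56,\qquad Z_\gamma=\frac{5Z}{6+Z}.\tag{19}$$

For $Z\ll1$, the apparatus of reference [3] thus reaches $5/6$ of the optimum (3) by a change of timing and waveform alone.

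With the Coulomb field, a uniform force corresponds exactly to the profile (18) with $\ell_0=\ell$. Screening confines the accumulated charge to the walls and makes the current uniform in the bulk. A uniform applied field therefore approaches the optimum (3) when $\ell\ll L$.

We can now compare with equation (1), taking $\delta T=0$, $x_A=1/2$, $\ell=\infty$ and $Z\ll1$. For the same field swing $E$, equation (14) gives the same heat per cycle as equation (1). The products $\epsilon P$ are

$$\epsilon P\simeq Nk_BTk_T^2\times
\begin{cases}
1/(3\tau)&\text{for the cycle of reference [3]},\\
5D/(6L^2)&\text{for the uniform sawtooth},\\
D/L^2&\text{for the optimum}.
\end{cases}\tag{20}$$

At equal cooling power, the sawtooth raises the COP by the factor $5D\tau/(2L^2)$.

As an illustration, reference [3] gives $k_T\simeq-0.137$ and $\lambda\simeq0.42$ for nearly hard disks with $m_A=1$ and $m_B=10$, in units where the diameter, $k_B$ and $T$ are one. The first Chapman–Enskog approximation for hard disks is $nD=(8\pi\mu)^{-1/2}\simeq0.21$, where $\mu$ is the reduced mass. For the values $n=0.1$, $L=40$ and $\tau=15000$ used there, the gain is about 50.

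The same estimates give $Z\simeq0.037$ and $\eta\simeq0.9\%$. No protocol can therefore bring this dilute mixture close to the Carnot COP, and a different gas is needed.

## 4 Kinetic analysis of the figure of merit

### 4.1 The mixture

Let the dimension be $d=2$ or $3$, and let $x_A=x_B=1/2$. As in reference [3], the charges play no part in the collisions. We use units in which $k_B$, $T$, $m_A$ and the range of the $A$–$B$ force are one, and we set

$$\alpha=\sqrt{\frac{m_A}{m_A+m_B}}\le\frac14,\qquad \beta=\sqrt{1-\alpha^2}.$$

Like particles collide as hard spheres, with diameters $\sigma_B=1$ and $0<\sigma_A\le\alpha^2$. Unlike particles interact through the potential $V(r)$ given parametrically by

$$r=\frac{2y^{3/2}}{1+y},\qquad V=1-\frac1{y^2},\qquad y_*\le y\le1 .\tag{21}$$

We put $V=0$ for $r>1$ and place a hard core at $r(y_*)$, where $0<y_*\le\alpha^4$. Without the core, this is the invisible lens [13,14]. At the collision energy $e=1$, every trajectory makes one loop and leaves in its original direction.

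Let $\chi$ be the deflection angle, and let $S(e)=\int(1-\cos\chi)\,d\sigma$ be the momentum-transfer cross section. Appendix B proves that, for all $e>0$,

$$c\,\frac{(e-1)^2}{(1+e)^4}\ \le\ S(e)\ \le\ C\left[(e-1)^2\ln\!\left(2+\frac1{|e-1|}\right)+\sqrt{y_*}\right].\tag{22}$$

Here and below, $c$ and $C$ denote positive constants that depend only on $d$.

The physical picture is that light particles with $e\simeq1$ have long transport mean free paths. They all carry nearly the same heat, so the heat current is tightly tied to the diffusion current. The recoil of the heavy particles broadens this energy window to a width of order $\alpha$. The following two bounds make the picture quantitative.

### 4.2 Expressions for $\kappa$ and $\lambda$

The scaled velocities $\xi_k=\sqrt{m_k}\,v_k$ are independent standard Gaussian vectors in equilibrium. We denote their average by $\mathbb E$. For a perturbation $f_k=f_k^{\rm eq}(1+\phi_k)$, the linearized collision operator has the quadratic form

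$$\mathcal D(\phi)=\frac14\sum_{k,l}n_kn_l\ \mathbb E\!\int|v_k-v_l|\,(\Delta\phi_k+\Delta\phi_l)^2\,d\sigma_{kl}=\mathcal D_{AA}+\mathcal D_{AB}+\mathcal D_{BB}.$$

Here $\Delta$ is the change in a collision, and the two partners have independent velocities also when $k=l$. The heat current and the relative drift velocity are

$$Q(\phi)=\sum_k\frac{n_k}{\sqrt{m_k}}\,\mathbb E[H(\xi_k)\phi_k],\qquad u(\phi)=\mathbb E[v_{A,x}\phi_A]-\mathbb E[v_{B,x}\phi_B],$$

where $H(\xi)=\frac12(|\xi|^2-d-2)\,\xi_x$.

The Chapman–Enskog equations [2] state that the bilinear form $\mathcal D(\phi,\cdot)$ equals $-\partial_x\theta\,Q(\cdot)$ plus a multiple of $u(\cdot)$. The multiple is zero at uniform composition, which defines $\kappa$. For $\lambda$, it is fixed by $u(\phi)=0$. This gives the standard variational formulas [15]

$$\kappa=\sup_\phi\frac{Q(\phi)^2}{\mathcal D(\phi)},\qquad \lambda=\sup_{u(\phi)=0}\frac{Q(\phi)^2}{\mathcal D(\phi)}.\tag{23}$$

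No truncation in Sonine polynomials is involved.

We also use the spectral gap of the simple hard-sphere gas in $d\ge2$ [16]. It states that the collision form is at least a positive constant times the squared $L^2$ distance from the collision invariants. Since $H$ is orthogonal to those invariants,

$$\mathbb E[H(\xi_k)\phi_k]^2\le\frac{C\sqrt{m_k}}{n^2\sigma_k^{d-1}}\,\mathcal D_{kk}(\phi).\tag{24}$$

### 4.3 Upper bound on $\lambda$

For an $A$–$B$ pair, introduce

$$g=\beta\xi_A-\alpha\xi_B,\qquad G=\alpha\xi_A+\beta\xi_B .$$

These are independent standard Gaussian vectors. A collision preserves $G$ and $e=|g|^2/2$, and the relative speed is $|g|/\beta$.

Put $\Phi=\phi_A+\phi_B$. Then $\mathcal D_{AB}=n_An_B\,\mathcal B(\Phi,\Phi)$, where

$$\mathcal B(\Phi,\Psi)=\frac12\,\mathbb E\!\int\frac{|g|}{\beta}\,\Delta\Phi\,\Delta\Psi\,d\sigma .$$

Isotropy gives $\int\Delta g\,d\sigma=-S(e)\,g$. By the symmetry between direct and inverse collisions, a function $\Psi=\Psi_0(e)g_x$ therefore satisfies

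$$\mathcal B(\Phi,\Psi)=\mathbb E\left[\Phi\,\frac{|g|}{\beta}\,S(e)\,\Psi\right].$$

We choose $\Psi_0=\beta(e-1)/(|g|S)$. The Cauchy–Schwarz inequality for $\mathcal B$ and the lower bound in (22) give

$$\mathbb E[(e-1)g_x\Phi]^2\le\mathcal B(\Phi,\Phi)\ \mathbb E\left[\frac{\beta(e-1)^2g_x^2}{|g|\,S(e)}\right]\le\frac{C}{n^2}\,\mathcal D_{AB}.\tag{25}$$

To justify this step, one first sets $\Psi_0=0$ near $e=1$ and then removes the cutoff by dominated convergence.

Now $(e-1)g_x=H(g)+\frac d2g_x$. Since $H$ is a Hermite polynomial of degree three, its conditional averages are

$$\mathbb E[H(g)\,|\,\xi_A]=\beta^3H(\xi_A),\qquad \mathbb E[H(g)\,|\,\xi_B]=-\alpha^3H(\xi_B).$$

Also $\mathbb E[g_x\Phi]=\beta u(\phi)$. Hence

$$\mathbb E[(e-1)g_x\Phi]=\beta^3\,\mathbb E[H\phi_A]-\alpha^3\,\mathbb E[H\phi_B]+\tfrac d2\,\beta\,u(\phi).\tag{26}$$

Equations (24)–(26) bound both $Q^2$ and $u^2$ by multiples of $\mathcal D$. Thus $\kappa$, $D$ and $k_T$ are finite for each mixture in the family.

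If $u(\phi)=0$, we can eliminate $\mathbb E[H\phi_A]$ from $Q$. Using $m_B^{-1/2}=\alpha/\beta$, we obtain

$$Q(\phi)=\frac{n}{2\beta^3}\Big(\mathbb E[(e-1)g_x\Phi]+\alpha\,\mathbb E[H\phi_B]\Big).$$

Equations (24) and (25) then give $Q^2\le C(\mathcal D_{AB}+\alpha\mathcal D_{BB})\le C\mathcal D$. Consequently, uniformly in the mass ratio,

$$\lambda\le C .\tag{27}$$

### 4.4 Lower bound on $\kappa$

Let $e_A=|\xi_A|^2/2$, and take the trial function

$$\phi_A=\rho(e_A)\,\xi_{A,x},\qquad \phi_B=0,\qquad \rho(e_A)=\max\left\{0,\ 1-\frac{|e_A-1|}{\alpha}\right\}.$$

It is supported on the shell $|e_A-1|\le\alpha$, whose probability is of order $\alpha$. On this shell $e_A-(d+2)/2\le-3/4$, so

$$|Q(\phi)|\ge c\,n\alpha .$$

We have $\mathcal D_{BB}=0$. Bounding the square of the collisional change by the sum of the squares of its four terms gives

$$\mathcal D_{AA}\le Cn^2\sigma_A^{d-1}\,\mathbb E\big[(1+|\xi_A|)\phi_A^2\big]\le Cn^2\alpha^3 .$$

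An $A$–$B$ collision contributes only if $\xi_A$ lies in the shell before or after it. By symmetry, we may assume that it lies there before the collision, at the cost of a factor 2. From $\xi_A=\beta g+\alpha G$ we get

$$\Delta\xi_A=\beta\,\Delta g,\qquad \Delta e_A=\alpha\beta\,G\cdot\Delta g .$$

The function $\rho$ is bounded by 1 and has Lipschitz constant $1/\alpha$, and $|\xi_A|\le2$ on the shell. Therefore

$$|\Delta\phi_A|\le(1+2|G|)\,|\Delta g| .$$

Since $\int|\Delta g|^2d\sigma=2|g|^2S(e)$, we find

$$\mathcal D_{AB}\le Cn^2\,\mathbb E\left[\mathbf 1_{\rm shell}\,(1+|G|)^2|g|^3S(e)\right].$$

Put $X=1+|\xi_B|$. On the shell, $|g|$ and $|G|$ are at most $CX$, and

$$|e-1|=\left|\beta^2e_A-1-\alpha\beta\,\xi_A\cdot\xi_B+\tfrac12\alpha^2|\xi_B|^2\right|\le C\alpha X^2 .$$

The function $x^2\ln(2+1/x)$ is increasing, and $\sqrt{y_*}\le\alpha^2$. The upper bound in (22) thus gives $S(e)\le C\alpha^2X^4\ln(1/\alpha)$. The variable $X$ is independent of $\xi_A$ and has finite moments, so

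$$\mathcal D_{AB}\le Cn^2\alpha^3\ln(1/\alpha).$$

Inserting these estimates in equation (23), we obtain

$$\kappa\ge\frac{c}{\alpha\ln(1/\alpha)} .\tag{28}$$

Equations (8), (27) and (28) prove equation (4).

### 4.5 Approach to the Carnot COP

To leading order, the Carnot COP is $\epsilon_C=T/\delta T$. Since $1-\eta=2/(1+\sqrt{1+Z})$, equations (3) and (4) give for these mixtures

$$\sup\frac{\epsilon}{\epsilon_C}\ \ge\ \frac{1-C\,(m_A/m_B)^{1/4}\sqrt{\ln(m_B/m_A)}}{1+RP/\delta T}.\tag{29}$$

Any fraction of $\epsilon_C$ below one is therefore reached by a large mass ratio, a small ratio $RP/\delta T$ and the cycle of Section 3.3. Even the unscreened uniform field of reference [3] reaches any fraction below

$$\eta(5)=\frac{\sqrt6-1}{\sqrt6+1}\simeq0.42,$$

because $Z_\gamma\to5$ in equation (19).

The parameters are to be chosen in the following order. We first fix the mixture, at a density low enough for the Boltzmann equation to apply. We next take a cell that is long compared with all kinetic relaxation lengths, and fix $h$, $RP/\delta T$ and $\tau$. Finally, we scale $\delta T$ and $F$ down together until the deviations from equilibrium are small. This last step leaves $\epsilon/\epsilon_C$ unchanged.

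## 5 Summary

We determined the exact relation (3) between the cooling power and the best COP of the Dufour heat pump in linear response. A sawtooth field with one thermal switch approaches it. The relation is unchanged by the mean Coulomb field, and strong screening makes a uniform applied field asymptotically optimal. We then proved that the figure of merit is unbounded among classical monatomic mixtures. The low COP found in reference [3] is thus a property of the cycle and the gas used there, and the Dufour effect itself allows the Carnot limit to be approached.

Several problems remain. First, our results concern small fields and small temperature differences. At finite amplitude the entropy of separation provides another way to pump heat, to which equation (3) does not apply. Second, the potential (21) is a designed one, and we do not claim that real molecules realize it. Its well is deep, so the density must be low enough for bound pairs to be negligible. Third, we have not treated Coulomb collisions. Finally, for an unscreened uniform field, the best prefactor in equation (3) lies between $\eta(5Z/(6+Z))$ and $\eta(Z)$, but we have not determined it exactly.

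## Appendix A: Derivation of the long-period limit

In either process, let $(\tilde w,\tilde\theta)$ be the difference between a solution and the particular solution (14). It satisfies equations (5) and (6) with $F=0$. Its boundary conditions are $\tilde w=0$ at both walls, $\tilde\theta(0)=0$, and either $\tilde\theta(L)=0$ or $\tilde J(L)=0$. Define

$$\mathcal F=\frac12\int_0^L\left(n\,\tilde w\mathcal M\tilde w+\frac{\tilde\theta\,\mathcal C\tilde\theta}{T}\right)dx,\qquad \mathcal G=\int_0^L\left(\frac{\tilde j^2}{\Lambda}+\frac{\lambda(\partial_x\tilde\theta)^2}{T}\right)dx .$$

Integration by parts gives $d\mathcal F/dt=-\mathcal G$, because the two terms containing $\Pi$ cancel.

We have $\mathcal M\tilde w=\tilde j/\Lambda+\Pi\,\partial_x\tilde\theta/T$. Poincaré's inequality, applied to $\tilde w$ and $\tilde\theta$, then gives $\mathcal G\ge2\mathcal F/\tau_0$ with a time $\tau_0$ independent of $\tau$. The norm $\sqrt{\mathcal F}$ therefore decays at least as fast as $\exp(-t/\tau_0)$.

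At each switching, $(\tilde w,\tilde\theta)$ jumps by $\pm(w_1-w_2,\theta_1-\theta_2)$, which is independent of $\tau$. The map over one period is thus an affine contraction with factor at most $\exp(-\tau/\tau_0)$. It has a unique attracting fixed point, whose norm is bounded uniformly for $\tau\ge\tau_0$.

Measuring $t$ from the start of a process, we have

$$\frac{d}{dt}\left[\exp(t/\tau_0)\,\mathcal F\right]\le-\frac12\exp(t/\tau_0)\,\mathcal G .$$

Hence $\int\exp(t/\tau_0)\,\mathcal G\,dt$ is bounded independently of $\tau$. The same is then true of $\int\mathcal G\,dt$ and, by the Cauchy–Schwarz inequality, of $\int\sqrt{\mathcal G}\,dt$. By equations (9) and (10), $P$ and $W$ are space-time averages of a linear and a quadratic function of $(j,\partial_x\theta)$. The transients therefore change them by $O(1/\tau)$.

## Appendix B: Derivation of equation (22)

We allow any $0<y_*\le1/4$ and put $\omega=e-1>-1$. A trajectory with impact parameter $0<b<1$ and closest distance $r_0$ sweeps the angle

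$$\Theta=\pi-\chi=2\int_{r_0}^\infty\frac{b\,dr}{r\sqrt{r^2(1-V/e)-b^2}} .\tag{B.1}$$

Thus $S=\int(1+\cos\Theta)\,d\sigma$, with $d\sigma=2\,db$ for $d=2$ and $d\sigma=2\pi b\,db$ for $d=3$.

**The swept angle.** Without the core, the turning point is at $y=z$, where

$$eb^2=\frac{4z(1+\omega z^2)}{(1+z)^2}.\tag{B.2}$$

This equation has exactly one root in $(0,1)$. For $\omega\ge0$, its right-hand side increases from $0$ to $e$. For $\omega<0$, the polynomial $4y(1+\omega y^2)-eb^2(1+y)^2$ is concave, negative at $0$ and positive at $1$. The root $z$ increases with $b$.

For either sign of $\omega$, that polynomial factorizes as $eb^2(y-z)(z^{-1}-y)(1+\omega K)$, where

$$K(y)=\frac{y(y+z)(1+z)^2}{(1+\omega z^2)(1-zy)} .$$

Using $d\ln r=(3+y)\,dy/[2y(1+y)]$, we obtain

$$\Theta=2\arcsin b+\int_{\max(z,y_*)}^1\frac{p(y)\,dy}{\sqrt{1+\omega K(y)}},\qquad p(y)=\frac{3+y}{y\sqrt{(y-z)(z^{-1}-y)}} .\tag{B.3}$$

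The integral of $[(y-z)(z^{-1}-y)]^{-1/2}$ over $(z,1)$ is $2\arctan\sqrt z$. With an extra factor $1/y$ it is $\pi-2\arctan\sqrt z$, as the substitution $y\to1/y$ shows. Hence

$$\int_z^1p\,dy=3\pi-2\arcsin b_0,\qquad b_0=\frac{2\sqrt z}{1+z}.$$

For a trajectory that misses the core, it follows that

$$\Theta-3\pi=2(\arcsin b-\arcsin b_0)+\int_z^1p\left[(1+\omega K)^{-1/2}-1\right]dy,\tag{B.4}$$

$$b^2-b_0^2=-\frac{\omega\,b_0^2(1-z^2)}{e}.\tag{B.5}$$

Both terms on the right-hand side of (B.4) have the sign of $-\omega$.

**Upper bound.** Since $S\le C$, it suffices to consider $|\omega|\le1/2$. Trajectories that hit the core have $b^2\le12y_*$ by (B.2), and they contribute at most $C\sqrt{y_*}$.

For the other trajectories, we rewrite (B.2) as

$$e(1-b^2)=\frac{(1-z)\left[1-z+\omega(1+3z+4z^2)\right]}{(1+z)^2}.$$

Those with $1-z<32|\omega|$ have $1-b^2\le C\omega^2$, and they contribute at most $C\omega^2$.

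If $1-z\ge32|\omega|$, both $1-b^2$ and $1-b_0^2$ lie between $c(1-z)^2$ and $C(1-z)^2$. In addition,

$$|\omega K|\le\frac{16|\omega|}{1-z}\le\frac12,\qquad |b-b_0|\le4|\omega|(1-z).$$

Equation (B.4) then gives $|\Theta-3\pi|\le C|\omega|/(1-z)$, so that $1+\cos\Theta\le C\omega^2/(1-b^2)$. Integrating over $1-b^2\ge c\,\omega^2$ proves the upper bound in (22).

**Lower bound for $e\ge1$.** Consider the trajectories with $1/4\le z\le1/2$, which miss the core. Equation (B.2) reads

$$b^2=\frac{b_0^2+\omega r_0^2}{1+\omega},\qquad r_0=r(z)=zb_0 .$$

This is a convex combination of two strictly increasing functions of $z$. These trajectories therefore have a total cross section of at least $c$. By (B.4) and (B.5),

$$3\pi-\Theta\ge2(b_0-b)\ge c\,\omega/e .$$

Because $V$ increases with $r$, the integrand of (B.1) is at least that of a straight line with the same $r_0$. The region $r<1$ thus contributes at least $\pi-2\arcsin r_0$, and

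$$\Theta-\pi\ge2(b-r_0)\ge\frac{b_0^2-r_0^2}{e}\ge\frac ce .$$

Together these inequalities give $1+\cos\Theta\ge c\,\omega^2/e^4$, as required.

**Lower bound for $e<1$.** Let $b\le1/8$. Then $\sqrt z\le b_0\le b$, so $z\le1/64$, and (B.2) gives $3z\le eb^2\le4z$. The ratio $K(y)/y$ increases with $y$, and $1+\omega K(1)>0$. Therefore

$$1+\omega K(y)\ge1-y .\tag{B.6}$$

Suppose first that the trajectory with $b=1/16$ misses the core. Then so do all trajectories with $1/16\le b\le1/8$. For these, (B.4) and (B.5) give $\Theta-3\pi\ge c|\omega|$. From (B.6) and the inequality $(1-y)^{-1/2}-1\le y(1-y)^{-1/2}$, we also get

$$\Theta-3\pi\le2\arcsin\frac18+4\sqrt{\frac z{1-z}}\int_z^1\frac{dy}{\sqrt{(y-z)(1-y)}}\le2\arcsin\frac18+\frac{4\pi}{\sqrt{63}}<\pi .$$

Hence $S\ge c\,\omega^2$.

Suppose instead that the trajectory with $b=1/16$ hits the core. Then $e\le1024\,y_*$. For $b\le1/32$, this gives $z\le342\,b^2y_*\le y_*/2$. Equations (B.3) and (B.6) yield

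$$\Theta\le2\arcsin b+C\sqrt z\int_{y_*}^1\frac{dy}{y^{3/2}\sqrt{1-y}}\le2\arcsin b+C\sqrt{\frac z{y_*}}\le Cb .$$

Thus $\Theta\le\pi/2$ on a fixed interval of impact parameters, and $S\ge c\ge c\,\omega^2$. This completes the proof of equation (22).
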